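\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\mathfrak{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dell}{\partial}
\newcommand{\veps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\smallskip\noindent\textsc{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esslim}{ess\,lim}

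\title{\bf A sharp uniqueness criterion for distributional solutions of local and nonlocal problems of porous medium type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when bounded distributional (or very weak) solutions of
\[
\dell_tu-\Op[\varphi(u)]=g(x,t)\qquad\text{in}\quad\R^N\times(0,T)
\]
are unique. Here $\varphi$ is continuous and nondecreasing, and $\Op$ generates an arbitrary L\'evy process, symmetric or not. If the symbol of $\Op$ satisfies the sector condition $|\im m|\le K(1+\re m)$, the Cauchy problem is well posed in $L^\infty$, with no integrability assumption on data or solutions. If the condition fails and $\varphi$ is not affine, zero data give infinitely many solutions in $L^1\cap L^\infty$. The main tool is a Bony type maximum principle for sectorial L\'evy operators. Boundedness cannot be dropped: the signed porous medium and fast diffusion equations have infinitely many solutions in $C([0,T];L^1)$ with zero data, even for $\Op=\Delta$.

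\medskip
\noindent\textbf{R\'esum\'e.} Pour $\varphi$ continue, croissante et non affine, les solutions distributionnelles born\'ees sont uniques si et seulement si le symbole de $\Op$ v\'erifie la condition de secteur. Le probl\`eme est alors bien pos\'e dans $L^\infty$. L'unicit\'e peut \^etre en d\'efaut pour les solutions non born\'ees.
\end{abstract}

\noindent\emph{Keywords:} distributional solutions, uniqueness, nonuniqueness, nonsymmetric L\'evy operators, sector condition, maximum principle, convex integration. \emph{MSC:} 35K55, 35K65, 35A02, 35B50, 35R11.

\section{Introduction}

We consider the initial value problem
\begin{align}
\dell_tu-\Op[\varphi(u)]&=g(x,t)&&\text{in}\quad Q_T:=\R^N\times(0,T),\label{E}\\
u(x,0)&=u_0(x)&&\text{on}\quad\R^N,\label{IC}
\end{align}
with $\varphi$ continuous and nondecreasing, and with the general L\'evy operator
\begin{equation}\label{op}
\Op[\psi](x):=b\cdot D\psi(x)+\mathrm{tr}\big(\sigma\sigma^TD^2\psi(x)\big)+\int_{|z|>0}\big(\psi(x+z)-\psi(x)-z\cdot D\psi(x)\one_{|z|\le1}\big)\dd\mu(z).
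\end{equation}
Here $b\in\R^N$, $\sigma\in\R^{N\times N}$, and the L\'evy measure $\mu$ need not be symmetric. This class contains local and fractional porous medium, fast diffusion, and Stefan problems. It also contains the conservation law $\dell_tu=\dell_x\varphi(u)$, whose bounded distributional solutions are in general not unique. Our aim is to locate the border between uniqueness and nonuniqueness.

For symmetric $\Op$, del Teso, Endal, and Jakobsen \cite{DEJ,DEJa} proved well-posedness in $L^1\cap L^\infty$, and uniqueness among bounded solutions with $u-u_0\in L^1(Q_T)$. They extended the resolvent argument of Brezis and Crandall \cite{BC}, which uses both the integrability and the self-adjointness of $\Op$. The integrability condition has been removed for the classical porous medium equation \cite{BCP}. Grillo, Muratori, and Punzo \cite{GMP} removed it for the fractional Laplacian and locally Lipschitz $\varphi$, by means of the Caffarelli--Silvestre extension. Other uniqueness results concern entropy solutions \cite{AB}, Bernstein functions of the Laplacian \cite{BSR}, weighted graphs \cite{BHSW}, and nonnegative solutions of the fractional fast diffusion equation \cite{BPQ}. On the negative side, weak solutions of the fractal Burgers equation of order less than one are not unique \cite{AA}.

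In this paper we remove the integrability condition for all the equations of \cite{DEJ}, and we replace symmetry by the sector condition. We then prove that this condition is necessary for every non-affine $\varphi$, and that boundedness cannot be replaced by integrability. The elliptic equation
\begin{equation}\label{EE}
w-\Op[\varphi(w)]=f(x)\qquad\text{on}\quad\R^N
\end{equation}
behaves differently: its bounded solutions are unique for every operator \eqref{op}.

Uniqueness follows from a maximum principle for $a(x,t)\dell_t-\Op$ with measurable $a$, in the spirit of Bony \cite{Bony}. The proof compares this operator with operators whose coefficient does not depend on $t$. It borrows Lipschitz truncation from \cite{AF}, and from \cite{DR} the idea that a nonnegative solution cannot concentrate where its equation has nearly constant coefficients. The counterexamples use convex integration as in \cite{DS}. The unbounded ones also use the staircase laminates of Faraco \cite{Far}, which Colombo and Tione \cite{CT} applied to the $p$-Laplace equation.

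\section{Main results}

The symbol of $\Op$ is defined by $\Op[e^{i\xi\cdot x}]=-m(\xi)e^{i\xi\cdot x}$. It is continuous, $m(-\xi)=\overline{m(\xi)}$, and
\[
\re m(\xi)=|\sigma^T\xi|^2+\int_{|z|>0}\big(1-\cos(z\cdot\xi)\big)\dd\mu(z)\ge0 .
\]
Our assumptions are:
\begin{align}
&\varphi\in C(\R)\text{ is nondecreasing}.\tag{$\mathrm A_\varphi$}\label{Aphi}\\
&g\text{ is measurable and }\textstyle\int_0^T\|g(\cdot,t)\|_{L^\infty(\R^N)}\dd t<\infty.\tag{$\mathrm A_g$}\label{Ag}\\
&u_0\in L^\infty(\R^N).\tag{$\mathrm A_{u_0}$}\label{Au}\\
&\mu\ge0\text{ is a Radon measure on }\R^N\setminus\{0\}\text{ and }\textstyle\int\min\{|z|^2,1\}\dd\mu(z)<\infty.\tag{$\mathrm A_\mu$}\label{Amu}\\
&\text{There is $K\geq0$ such that }|\im m(\xi)|\le K\big(1+\re m(\xi)\big)\text{ for all }\xi\in\R^N.\tag{$\mathrm A_m$}\label{Am}
\end{align}

We recall some standard facts, see \cite{Sato}. The adjoint $\Op^*$ is obtained by reflecting $b$ and $\mu$. Both $\Op$ and $\Op^*$ are bounded from $W^{2,p}$ to $L^p$ for $1\le p\le\infty$. Hence $\Op v$ is defined as a distribution for $v\in L^1+L^\infty$, and $\Op$ commutes with mollification. The semigroup of $\Op$ is $P_s\psi(x)=\int\psi(x+z)\dd p_s(z)$, where $p_s$ is the probability measure with characteristic function $e^{-sm}$. We write
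\[
R_\lambda:=\lambda\int_0^\infty e^{-\lambda s}P_s\dd s=\lambda(\lambda-\Op)^{-1}.
\]
Mollifiers $\omega_r$ are even, nonnegative, and supported in the ball of radius $r$.

\begin{definition}
Let $u_0\in L^1_\loc(\R^N)$ and $g\in L^1_\loc(Q_T)$. A function $u$ with $u,\varphi(u)\in L^1(Q_T)+L^\infty(Q_T)$ is a distributional solution of \eqref{E}--\eqref{IC} if
\[
\iint_{Q_T}\big(u\,\dell_t\psi+\varphi(u)\Op^*[\psi]+g\psi\big)\dd x\dd t=0\qquad\text{for all}\quad\psi\in C_c^\infty(Q_T),
\]
and $\esslim_{t\to0^+}\int u(x,t)\psi(x)\dd x=\int u_0\psi\dd x$ for all $\psi\in C_c^\infty(\R^N)$.
\end{definition}

\begin{remark}
\begin{enumerate}[(a)]
\item The sector condition \eqref{Am} holds with $K=0$ for all symmetric operators. It holds for any $b$ and $\mu$ if $\sigma$ is invertible. It also holds for strictly $\alpha$-stable operators with $\alpha\ne1$, such as one-sided fractional derivatives, and for bounded operators, such as upwind differences.
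\item For $b\ne0$, the operator $b\cdot D-(-\Delta)^{\alpha/2}$ satisfies \eqref{Am} if and only if $\alpha\ge1$. The operator $\dell_{x_1}^2+\dell_{x_2}$ does not satisfy it.
\end{enumerate}
\end{remark}

\begin{theorem}[Well-posedness]\label{thm:main}
Assume \eqref{Aphi}, \eqref{Ag}, \eqref{Au}, \eqref{Amu}, and \eqref{Am}.

\noindent\textup{(a)} Problem \eqref{E}--\eqref{IC} has exactly one distributional solution $u\in L^\infty(Q_T)$. It belongs to $C([0,T];L^1_\loc(\R^N))$.

\noindent\textup{(b)} Let $u,\hat u$ be the solutions with data $(u_0,g)$ and $(\hat u_0,\hat g)$. The following hold for all $t\in[0,T]$, where right-hand sides may be infinite.
\begin{enumerate}[(i)]
\item \textup{($L^1$ contraction)} $\int(u-\hat u)^+(x,t)\dd x\le\int(u_0-\hat u_0)^+\dd x+\int_0^t\!\int(g-\hat g)^+\dd x\dd\tau$.
\item \textup{(Comparison)} If $u_0\le\hat u_0$ and $g\le\hat g$ a.e., then $u\le\hat u$ a.e.
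\item \textup{($L^p$ estimate)} $\|u(\cdot,t)\|_{L^p}\le\|u_0\|_{L^p}+\int_0^t\|g(\cdot,\tau)\|_{L^p}\dd\tau$ for $1\le p\le\infty$.
\item \textup{(Local stability)} On sets of data that are bounded in the norms of \eqref{Au} and \eqref{Ag}, the map $(u_0,g)\mapsto u$ is continuous from $L^1_\loc(\R^N)\times L^1_\loc(\R^N\times[0,T])$ to $C([0,T];L^1_\loc(\R^N))$.
\item \textup{(Conservation of mass)} If $u_0$ and $g$ are integrable and $|\varphi(r)-\varphi(0)|\le L|r|$ near $r=0$ for some $L$, then $\int u(x,t)\dd x=\int u_0\dd x+\int_0^t\!\int g\dd x\dd\tau$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Characterization of uniqueness]\label{thm:char}
Assume \eqref{Aphi} and \eqref{Amu}, and that $\varphi$ is not affine. The following are equivalent.
\begin{enumerate}[(i)]
\item The sector condition \eqref{Am} holds.
\item For all data, \eqref{E}--\eqref{IC} has at most one distributional solution in $L^\infty(Q_T)$.
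\item For $u_0=0$ and $g=0$, the only distributional solution in $L^1(Q_T)\cap L^\infty(Q_T)\cap C([0,T];L^1_\loc(\R^N))$ is $u=0$.
\end{enumerate}
If \eqref{Am} fails, there are infinitely many solutions with zero data in the class of (iii).
\end{theorem}

\begin{theorem}[Unbounded solutions]\label{thm:unb}
Assume \eqref{Amu} and that $m$ is unbounded. Let $\varphi(r)=|r|^{\gamma-1}r$ with $\gamma>0$, $\gamma\ne1$. Then \eqref{E}--\eqref{IC} with $u_0=0$ and $g=0$ has infinitely many distributional solutions such that $u,\varphi(u)\in C([0,T];L^1(\R^N))$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item If $\varphi$ is affine with slope $\kappa\ge0$, bounded solutions are unique for every $\Op$. Indeed, if $U$ is the difference of two solutions, mollified in $x$, then $s\mapsto P_{\kappa(t-s)}U(\cdot,s)$ is constant. So uniqueness in $L^\infty$ is decided for all pairs $(\Op,\varphi)$.
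\item For symmetric $\Op$ and integrable data, every bounded solution coincides with the solution of \cite[Theorem 2.3]{DEJ}, and so satisfies the energy estimates given there. We do not pursue energy estimates in the general case.
\item The nonzero solutions of Theorem \ref{thm:unb} have zero mass, and hence change sign. They do not contradict uniqueness results for nonnegative solutions. We do not determine the exact integrability at which uniqueness is lost.
\end{enumerate}
\end{remark}

\section{Uniqueness of distributional solutions}

This section contains the parabolic and elliptic uniqueness results, and the maximum principle on which the first of them rests.

\begin{theorem}[Uniqueness 1]\label{thm:U1}
Assume \eqref{Aphi}, \eqref{Amu}, and \eqref{Am}. For any $u_0\in L^1_\loc(\R^N)$ and $g\in L^1_\loc(Q_T)$, problem \eqref{E}--\eqref{IC} has at most one distributional solution in $L^\infty(Q_T)$.
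\end{theorem}

\begin{theorem}[Uniqueness 2]\label{thm:U2}
Assume \eqref{Aphi} and \eqref{Amu}. For any $f\in L^1_\loc(\R^N)$, equation \eqref{EE} has at most one distributional solution in $L^\infty(\R^N)$.
\end{theorem}

\begin{theorem}[Maximum principle]\label{thm:MP}
Assume \eqref{Amu} and \eqref{Am}. Let $\kappa>0$, and let $a:\R^{N+1}\to[a_0,a_1]$ be measurable, where $0<a_0\le a_1<\infty$. If $w,\dell_tw,\Op w\in L^\infty(\R^{N+1})$ and
\[
\kappa w+a\,\dell_tw-\Op w\le0\qquad\text{a.e. in}\quad\R^{N+1},
\]
then $w\le0$ a.e.
\end{theorem}

We need three lemmas. For $c\in L^\infty(\R^N)$, independent of $t$, set
\[
\PP v:=v+\dell_t(cv)-\Op v .
\]
The first lemma is a form of Kato's inequality and does not need \eqref{Am}.

\begin{lemma}\label{lem:kato}
Let $v_i,\dell_tv_i,\Op v_i\in(L^2+L^\infty)(\R^{N+1})$ for $i=1,\dots,n$, let $v:=\min_iv_i$, and let $f\in L^\infty(\R^{N+1})$. If $\PP v_i\ge f$ a.e.\ on $\{v_i=v\}$ for each $i$, then $\PP v\ge f$ in $\mathcal D'$.
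\end{lemma}

\begin{proof}
The function $G_\veps(y):=-\veps\log\sum_ie^{-y_i/\veps}$ is smooth and concave. Its partial derivatives are nonnegative and add up to one. With $\mathbf v=(v_1,\dots,v_n)$, concavity gives
\[
(c\,\dell_t-\Op)G_\veps(\mathbf v)\ge\sum_i\dell_iG_\veps(\mathbf v)\,(\PP v_i-v_i).
\]
This holds pointwise for smooth $v_i$, and in $\mathcal D'$ in general by mollification. The right-hand side is at least
\[
f-v-\sum_i\dell_iG_\veps(\mathbf v)\,(f-v-\PP v_i+v_i)^+ .
\]
The $i$-th positive part vanishes on $\{v_i=v\}$, and elsewhere $\dell_iG_\veps(\mathbf v)\to0$ as $\veps\to0$. Since $G_\veps(\mathbf v)\to v$ uniformly, dominated convergence gives the result.
\end{proof}

The next lemma is the only place where \eqref{Am} is used.

\begin{lemma}[Barriers]\label{lem:bar}
Assume \eqref{Amu} and \eqref{Am}. There is $\Lambda=\Lambda(K,a_0)$ with the following property. For every measurable $c:\R^N\to[a_0,a_1]$ and every $E\subset\R^{N+1}$ of finite measure, there is a function $\psi$ such that
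\[
0\le\psi\le1,\qquad|\dell_t\psi|\le\Lambda,\qquad\int_{\R^N}\sup_t\psi^2\dd x\le4\Lambda|E|,\qquad\PP\psi\ge\one_E\quad\text{in }\mathcal D'.
\]
\end{lemma}

\begin{proof}
\textsc{Step 1: $L^2$ theory.} Let $H:=\{v: v,\dell_tv,\Op v\in L^2(\R^{N+1})\}$. Take $v\in H$, put $k:=\PP v$, and apply the Fourier transform in $t$. For a.e.\ frequency $\tau$,
\[
i\tau\int c|\hat v|^2\dd x+z=(\hat k,\hat v)_{L^2(\R^N)},\qquad z:=\big((1-\Op)\hat v,\hat v\big)_{L^2(\R^N)} .
\]
By Plancherel's theorem and \eqref{Am}, $\re z\ge\|\hat v\|^2$ and $|\im z|\le K\re z$. The real part of the identity gives $\re z\le\|\hat k\|\|\hat v\|$. The imaginary part then gives $a_0|\tau|\|\hat v\|\le(1+K)\|\hat k\|$. Hence
\begin{equation}\label{L2}
\|v\|_{L^2}\le\|k\|_{L^2},\qquad\|\dell_tv\|_{L^2}\le C_1\|k\|_{L^2},\qquad C_1:=(1+K)/a_0,
\end{equation}
and the equation bounds $\|\Op v\|_{L^2}$. For $c\equiv a_0$, the map $\PP:H\to L^2$ is onto, since its symbol has modulus at least $\max\{1,|\tau|/C_1\}$. By the method of continuity it is an isomorphism for every $c$.

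If $k\ge0$, then $v\ge0$. Indeed, $y:=v^-$ satisfies $\PP y\le0$ by Lemma \ref{lem:kato}. Test with $y*\omega_r*\omega_r$, drop the term with $\Op$ using $\re m\ge0$, and let $r\to0$. This gives $\iint y^2=\iint(y^2+cy\,\dell_ty)\le0$.

\step{Step 2: Truncation.} Let $\M$ be the uncentered Hardy--Littlewood maximal operator in $t$, taken over compact intervals. Let $C_2\ge1$ be its norm on $L^2$, and put $\Lambda:=2C_1C_2$. The map $k\mapsto\one_E+\Lambda^{-1}\M[\dell_t\PP^{-1}k]$ is a $\frac12$-contraction of $L^2$. Its fixed point gives $v\in H$ with
\[
v\geq0,\qquad \PP v=k=\one_E+\Lambda^{-1}\M[\dell_tv],\qquad\|k\|_{L^2}\le2|E|^{1/2}.
\]
We take $v$ continuous in $t$ for a.e.\ $x$, and define
\[
v_s(x,t):=v(x,t+s)+\Lambda|s|,\qquad\psi:=\min\Big\{1,\inf_{s\in\mathbb Q}v_s\Big\}.
\]
Then $\psi$ is $\Lambda$-Lipschitz in $t$ and $0\le\psi\le\min\{1,v\}$. Since $\sup_tv^2\le2\int|v\,\dell_tv|\dd t$, the integral bound follows from \eqref{L2}.

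We have $\PP1\ge\one_E$ and $\PP v_0\ge\one_E$. If $s\ne0$ and $v_s(x,t)\le v_0(x,t)$, then the mean of $|\dell_tv(x,\cdot)|$ between $t$ and $t+s$ is at least $\Lambda$. As $c$ does not depend on $t$, we get $\PP v_s(x,t)\ge k(x,t+s)\ge1$ at almost all such points. So Lemma \ref{lem:kato} applies, with $f=\one_E$, to every finite subfamily containing $1$ and $v_0$. Passing to the decreasing limit gives $\PP\psi\ge\one_E$.
\end{proof}

We now turn to the adjoint equation. Until the end of the proof of Theorem \ref{thm:MP}, unmarked integrals are over $\R^{N+1}$. Let $\A$ be the convex cone of pairs $X=(\rho,j)$ of functions in $L^1(\R^{N+1})$ such that
\[
\rho\ge0,\qquad a_0\rho\le j\le a_1\rho,\qquad\B X:=-\dell_tj-\Op^*\rho\in L^1(\R^{N+1}).
\]
One may think of $\rho$ as the occupation density of a process that moves in $x$ according to $\Op$, and backwards in $t$ with controlled speed $j/\rho$. Mollifying $X$ shows that
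\begin{equation}\label{dual}
\int\phi\,\B X=\int\big(j\,\dell_t\phi-\rho\,\Op\phi\big)\qquad\text{whenever}\quad\phi,\dell_t\phi,\Op\phi\in L^\infty.
\end{equation}
For $\lambda\ge1$ put
\[
S_\lambda X:=\rho+\lambda^{-1}\B X,\qquad Q(X):=\int\frac{j^2}\rho ,
\]
with $0/0:=0$. By \eqref{dual}, $\int S_\lambda X=\int\rho$. A superscript $r$ denotes convolution with $\omega_r$ in $t$ only. This operation preserves $\A$ and commutes with $S_\lambda$. Let $c:=j^r/\rho^r$, with $c:=a_0$ where $\rho^r=0$. Expanding the square, we find
\begin{equation}\label{var}
V_r(X):=Q(X)-Q(X^r)=\int_\R\int_{\R^{N+1}}\omega_r(\tau-t)\,\frac{|j(x,t)-c(x,\tau)\rho(x,t)|^2}{\rho(x,t)}\dd x\dd t\dd\tau .
\end{equation}
The third lemma says that $\rho$ can concentrate on small sets only if $V_r$ stays away from zero.

\begin{lemma}[Concentration]\label{lem:conc}
Assume \eqref{Amu} and \eqref{Am}, and fix $\lambda\ge1$. Let $X_n=(\rho_n,j_n)\in\A$ satisfy $S_\lambda X_n\to\nu$ in $L^1$, with $\int\nu=1$. Suppose that $\one_{E_n}\to0$ in $L^1_\loc(\R^{N+1})$ and $\int_{E_n}\rho_n\to\theta$. Then
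\[
\liminf_{n\to\infty}V_r(X_n)\ge\theta^2/\Lambda^2\qquad\text{for every}\quad r>0 .
\]
\end{lemma}

\begin{proof}
Integrating the definition of $S_\lambda$ in $t$ and taking the Fourier transform in $x$, we get $\int_\R\rho_n\dd t=R_\lambda^*\int_\R S_\lambda X_n\dd t$. Therefore
\[
\Theta_n(x):=\int_\R\big(\rho_n+|S_\lambda X_n|\big)\dd t
\]
converges in $L^1(\R^N)$. In particular, $(\rho_n)$ is tight in $x$. It is also tight in $t$: use \eqref{dual} with $\phi(t/R)$, where $\phi$ is smooth, vanishes near $0$, and equals $1$ outside $[-1,1]$. After intersecting $E_n$ with a large box, which changes $\int_{E_n}\rho_n$ arbitrarily little, we may assume that the $E_n$ lie in a fixed box. Then $|E_n|\to0$.

Fix $n$ and $\tau\in\R$, and let $c_n$ be the function in \eqref{var} for $X_n$. Let $\psi$ be the barrier for $E_n$ and $c=c_n(\cdot,\tau)$, and put $\chi(t):=\omega_r(\tau-t)$. The inequality $\PP\psi\ge\one_{E_n}$ may be tested with nonnegative functions in $W^{2,1}$. We test it with $\chi$ times a space-time mollification of $\rho_n$, insert $-\Op^*\rho_n=\B X_n+\dell_tj_n$, integrate by parts in $t$, and remove the mollification. The result is
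\[
\int_{E_n}\chi\rho_n\le\int\chi\psi\,(\rho_n+\B X_n)-\int\chi'\psi j_n+\int\chi\,\dell_t\psi\,(c\rho_n-j_n).
\]
The first two terms are bounded by $C(r,\lambda,a_1)\int_{\R^N}\Theta_n\sup_t\psi\dd x$. This tends to zero uniformly in $\tau$, because $\Theta_n$ converges in $L^1$, $\psi\le1$, and $\|\sup_t\psi\|_{L^2}^2\le4\Lambda|E_n|$. Thus, uniformly in $\tau$,
\[
\int_{E_n}\omega_r(\tau-t)\rho_n\le o(1)+\Lambda\int\omega_r(\tau-t)\,|j_n-c_n(x,\tau)\rho_n| .
\]
The left-hand side vanishes for $\tau$ outside a fixed bounded interval. Integrating over this interval and using the Cauchy--Schwarz inequality and \eqref{var}, we obtain
\[
\int_{E_n}\rho_n\le o(1)+\Lambda\,V_r(X_n)^{1/2}\Big(\int\rho_n\Big)^{1/2}.
\]
Since $\int\rho_n\to1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MP}]
The operator $\Op/\kappa$ also satisfies \eqref{Am}, so we may assume $\kappa=1$.

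\step{Step 1: A control problem.} Fix $\veps>0$. For $X\in\A$ define the cost
\[
J(X):=\int w\,(\rho+\B X)+\veps Q(X)=\int\Big((w-\Op w)\rho+j\,\dell_tw+\veps\frac{j^2}\rho\Big),
\]
where we used \eqref{dual}. It is positively homogeneous and, by the Cauchy--Schwarz inequality, countably subadditive. Call $M\in\R$ \emph{attainable} if, for all $\lambda\ge1$, $0\le\nu\in L^1$, and $\eta>0$, there is $X\in\A$ with
\[
\|S_\lambda X-\nu\|_{L^1}\le\eta\qquad\text{and}\qquad J(X)\le M\int\nu+\eta .
\]
If $M$ is attainable, then $w\le M$ a.e. Indeed, $\int wS_1X\le J(X)$, so $\int w\nu\le M\int\nu$ for all $0\le\nu\in L^1$.

For a constant $\alpha\in[a_0,a_1]$ let
\[
h_\alpha:=w+\alpha\,\dell_tw-\Op w+\veps\alpha^2,\qquad R^\alpha_\lambda h(\cdot,t):=\lambda\int_0^\infty e^{-\lambda s}P_sh(\cdot,t-\alpha s)\dd s .
\]
Given $\nu\geq0$, put $\rho:=(R_\lambda^\alpha)^*\nu$. The pair $X=(\rho,\alpha\rho)$ belongs to $\A$, and
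\begin{equation}\label{const}
S_\lambda X=\nu,\qquad J(X)=\int\nu\,R_\lambda^\alpha h_\alpha .
\end{equation}
So all large $M$ are attainable. Put $M_0:=\veps(a_1^2+2)$. We claim that
\begin{equation}\label{claim}
\text{if $M>M_0$ is attainable, then so is}\quad M':=M-\min\Big\{\frac{M-M_0}2,\frac{\veps}{4\Lambda^2}\Big\}.
\end{equation}
Iterating \eqref{claim} gives $w\le M_0$, and the theorem follows as $\veps\to0$. To prove the claim, fix $\lambda\ge1$ and $\nu\ge0$. By homogeneity we may assume $\int\nu=1$.

\step{Step 2: Short steps.} By hypothesis, there is a finite set $F\subset[a_0,a_1]$ with $\min_{\alpha\in F}h_\alpha\le M_0-\veps$ a.e. Each $R_n^\alpha$ is a convolution with a probability measure, and these measures tend weakly to $\delta_0$ as $n\to\infty$. Hence $R_n^\alpha h_\alpha\to h_\alpha$ in $L^1_\loc$, and the sets
\[
E_n:=\Big\{\min_{\alpha\in F}R_n^\alpha h_\alpha>M_0\Big\}
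\]
satisfy $\one_{E_n}\to0$ in $L^1_\loc$.

Let $0\le\nu'\in L^1$ and $\eta>0$. Split the part of $\nu'$ outside $E_n$ according to the minimizing $\alpha$, and apply \eqref{const} to each piece. Apply the attainability of $M$ to $\nu'\one_{E_n}$. Adding the resulting pairs, we get $X'\in\A$ with
\begin{equation}\label{short}
\|S_nX'-\nu'\|_{L^1}\le\eta,\qquad J(X')\le M_0\int\nu'+(M-M_0)\int_{E_n}\nu'+\eta .
\end{equation}

\step{Step 3: Concatenation.} Let $n>\lambda$ and $\rho^{(0)}:=\nu$. For $k\ge1$, let $X^{(k)}=(\rho^{(k)},j^{(k)})$ be given by \eqref{short} with $\nu'=\rho^{(k-1)}$ and $\eta=2^{-k}n^{-2}$. Then
\[
\Big|\int\rho^{(k)}-1\Big|\le n^{-2},\qquad\big\|\B X^{(k)}-n(\rho^{(k-1)}-\rho^{(k)})\big\|_{L^1}\le n^{-1}.
\]
With $q:=1-\lambda/n$, define
\[
X_n=(\rho_n,j_n):=(1-q)\sum_{k\ge1}q^{k-1}X^{(k)}\in\A .
\]
Observe that $(1-q)\sum_{k\ge1}q^{k-1}\rho^{(k-1)}=(1-q)\nu+q\rho_n$. It follows that $\|\B X_n-\lambda(\nu-\rho_n)\|_{L^1}\le1/n$, so $S_\lambda X_n\to\nu$ in $L^1$. Along a subsequence, $\int_{E_n}\rho_n\to\theta\in[0,1]$. The same identity and \eqref{short} give, along this subsequence,
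\[
\limsup_{n\to\infty}J(X_n)\le M_0+(M-M_0)\theta .
\]

\step{Step 4: Smoothing in time.} Since $\|w^r-w\|_{L^\infty}\le r\|\dell_tw\|_{L^\infty}$ and $\rho_n+\B X_n$ is bounded in $L^1$,
\[
J(X_n^r)\le J(X_n)-\veps V_r(X_n)+Cr ,
\]
with $C$ independent of $n$ and $r$. By Lemma \ref{lem:conc},
\[
\limsup_{n\to\infty}J(X_n^r)\le M_0+(M-M_0)\theta-\frac{\veps\theta^2}{\Lambda^2}+Cr\le M'+Cr .
\]
For the last inequality, consider the cases $\theta\le\frac12$ and $\theta\ge\frac12$ separately. Moreover, $S_\lambda X_n^r\to\nu^r$ in $L^1$ as $n\to\infty$, and $\nu^r\to\nu$ as $r\to0$. Choosing first $r$ small and then $n$ large proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:U1}]
Let $u,\hat u$ be bounded solutions with the same data. Put $U:=u-\hat u$ and $Z:=\varphi(u)-\varphi(\hat u)$. Extend $Z$ by zero to $\R^{N+1}$, and let $W(x,t):=\int_{-\infty}^tZ(x,s)\dd s$. The equation and the initial condition give $\Op W(\cdot,t)=U(\cdot,t)$ for a.e.\ $t\in(0,T)$. By continuity in $t$, $\|\Op W(\cdot,T)\|_{L^\infty}\le\|U\|_{L^\infty}$. So $|W|$, $|\dell_tW|$, and $|\Op W|$ are bounded on $\R^{N+1}$ by some $C_0>0$.

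Fix $\delta>0$. Since $\varphi$ is nondecreasing and locally uniformly continuous, there is $\delta'>0$ such that $U\ge\delta'$ wherever $Z\ge\delta$. Set $\kappa:=a_0:=\delta'/(2C_0)$. Choose $a_1\ge a_0$ and $T'>T$ such that $a_1\delta$ and $2\kappa\delta T'$ both exceed $(\kappa+1)C_0$. Define
\[
w:=W-2\delta\min\{t^+,T'\},\qquad a:=a_0\one_{Z\ge\delta}+a_1\one_{Z<\delta}.
\]
The function $\kappa w+a\,\dell_tw-\Op w$ vanishes for $t<0$. It is at most
\[
\begin{cases}
\kappa C_0+a_0C_0-\delta'&\text{where }Z\ge\delta,\\
\kappa C_0-a_1\delta+C_0&\text{where }Z<\delta\text{ and }0<t<T',\\
\kappa C_0-2\kappa\delta T'+C_0&\text{where }t>T'.
\end{cases}
\]
All three numbers are nonpositive, so Theorem \ref{thm:MP} gives $W\le2\delta T$ in $Q_T$. Letting $\delta\to0$ and exchanging $u$ and $\hat u$, we find $W=0$. Hence $U=\Op W=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:U2}]
For two bounded solutions, $Z:=\varphi(w)-\varphi(\hat w)$ satisfies $\Op Z=w-\hat w$. Given $\delta>0$, there is $\kappa>0$ such that $\Op Z\ge\kappa Z$ on $\{Z\ge\delta\}$. Apply Lemma \ref{lem:kato} with $c=0$ and the operator $\Op/\kappa$ to $v:=\min\{\delta-Z,0\}$. It gives $(\kappa-\Op)v\ge0$. Mollifying and applying $R_\kappa$, we get $v\ge0$, that is, $Z\le\delta$. By symmetry $Z=0$, and so $w=\hat w$.
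\end{proof}

\section{Existence and a priori estimates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:U1}, it is enough to construct solutions with the stated properties. As in \cite{DEJa}, we approximate $\Op$ by bounded operators. Weighted estimates replace the integrability of the data. We may assume $\varphi(0)=0$.

\step{Step 1: Approximation.} Let $\Op_n:=n(P_{1/n}-I)=n\int_0^{1/n}P_s\Op\dd s$. Let $\varphi_n$ be nondecreasing and globally Lipschitz, with $\varphi_n(0)=0$ and $\varphi_n\to\varphi$ locally uniformly. Picard iteration gives a bounded solution of
\[
u_n(x,t)=u_0(x)+\int_0^t\big(\Op_n[\varphi_n(u_n)]+g\big)(x,\tau)\dd\tau .
\]
For two sets of data, let $U:=u_n-\hat u_n$ and $Z:=\varphi_n(u_n)-\varphi_n(\hat u_n)$. Since $Z\one_{U>0}=Z^+$,
\begin{equation}\label{katon}
\dell_tU^+\le\Op_n[Z^+]+(g-\hat g)^+\le C_nP_{1/n}U^++(g-\hat g)^+ .
\end{equation}
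If the right-hand side of (i) is finite, iterating the integrated form of the second bound shows that $U^+$ is bounded in $L^1(\R^N)$ up to time $t$. Integrating the first bound then gives (i) and (ii) for $u_n$. Comparison with solutions independent of $x$ gives (iii) for $p=\infty$, and (i) gives it for $p=1$.

For $1<p<\infty$, the same iteration shows that $u_n$ is bounded in $L^p$ when the right-hand side of (iii) is finite. Put $\beta(r):=|r|^{p-2}r$ and $\Gamma(r):=\int_0^r\beta\varphi_n'$. Then $\beta(r)(\varphi_n(r')-\varphi_n(r))\le\Gamma(r')-\Gamma(r)$, so $\int\beta(u_n)\Op_n[\varphi_n(u_n)]\dd x\le0$. H\"older's inequality now gives (iii) for $u_n$.

\step{Step 2: A local estimate.} Let
\[
\Phi_0(x):=e^{-\sqrt{1+|x|^2}},\qquad\Psi_\lambda:=\int_0^\infty e^{-\lambda s}P_s^*\Phi_0\dd s\quad(0<\lambda\le1).
\]
These functions are continuous, $\Psi_\lambda\ge\Psi_1>0$, and $\lambda\int\Psi_\lambda=\int\Phi_0$. From $P_s^*\Psi_\lambda\le e^{\lambda s}\Psi_\lambda$ we get $\Op_n^*\Psi_\lambda\le2\lambda\Psi_\lambda$.

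Given $\delta>0$, local equicontinuity of $(\varphi_n)$ gives $\lambda\in(0,1]$ such that $|Z|\le\delta+|U|/\lambda$. This $\lambda$ is independent of $n$, and depends on the data only through their bounds. Apply \eqref{katon} to $\pm U$, multiply by $\Psi_\lambda$, and use Gr\"onwall's inequality:
\begin{equation}\label{local}
\sup_t\int|u_n-\hat u_n|\Psi_1\dd x\le e^{2T}\Big(2\delta T\int\Phi_0\dd x+\int|u_0-\hat u_0|\Psi_\lambda\dd x+\iint_{Q_T}|g-\hat g|\Psi_\lambda\dd x\dd t\Big).
\end{equation}

\step{Step 3: The limit.} Apply \eqref{local} to space translates of the data. It shows that $u_n(\cdot+h,t)-u_n(\cdot,t)\to0$ in $L^1_\loc$ as $h\to0$, uniformly in $n$ and $t$. For a mollifier in $x$, the equation gives $|\dell_t(u_n*\omega_r)|\le C_r+\|g(\cdot,t)\|_{L^\infty}$. By the Arzel\`a--Ascoli theorem, a subsequence of $(u_n)$ converges in $C([0,T];L^1_\loc(\R^N))$. The limit solves \eqref{E}--\eqref{IC}, because $\Op_n^*\psi\to\Op^*\psi$ in $L^1$ for test functions $\psi$.

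The estimates (i)--(iii) and \eqref{local} pass to the limit, and \eqref{local} implies (iv). Under the assumptions of (v), $u$ and $\varphi(u)$ are integrable by (iii). We then test with a cut-off $\chi(x/R)$ and use that $\|\Op^*[\chi(\cdot/R)]\|_{L^\infty}\to0$ as $R\to\infty$.
\end{proof}

\section{Nonuniqueness of distributional solutions}

Both constructions use a potential $w$. Write
\[
\G w:=(\Op w,\dell_tw),\qquad\T:=C_c^\infty(\R^N\times(0,T]).
\]
If $\G w=(u,v)$, then $\dell_tu=\Op v$. So we look for limits of fields $\G w_n$ that take their values on the graph of $\varphi$.

The nonlocal tails will be controlled by $\Phi:=R_1\Phi_0$. This function is smooth and integrable, and $0<\Phi\le1$. From the corresponding properties of $\Phi_0$ we get $\Phi(x+z)\le e^{|z|}\Phi(x)$ and $\Phi_0+|D\Phi|+|D^2\Phi|\le C\Phi$. Since $\Op\Phi=\Phi-\Phi_0$, formula \eqref{op} then gives
\begin{equation}\label{Phi}
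|\Op\Phi(x)|+\int_{|z|>1}\Phi(x+z)\dd\mu(z)\le C\Phi(x).
\end{equation}

\begin{lemma}[Localized waves]\label{lem:wave}
For $A\in\T$ and $\xi\in\R^N$,
\[
\big|\Op[Ae^{i\xi\cdot x}]+m(\xi)Ae^{i\xi\cdot x}\big|\le C_A\big(1+\re m(\xi)\big)^{1/2}\,t\,\Phi(x).
\]
\end{lemma}

\begin{proof}
The left-hand side is the modulus of
\[
\Op A+2i\,\sigma^T\xi\cdot\sigma^TDA+\int\big(A(x+z,t)-A(x,t)\big)(e^{i\xi\cdot z}-1)\dd\mu(z).
\]
This vanishes for small $t$. By the Cauchy--Schwarz inequality it is bounded by $C_A(1+\re m(\xi))^{1/2}$, which suffices for bounded $x$. If $x$ is at distance more than $1$ from the spatial support of $A$, it is bounded by $\int_{|z|>1}|A(x+z,t)|\dd\mu(z)$. This is at most $C_A\Phi(x)$ by \eqref{Phi}.
\end{proof}

\subsection{Operators without the sector condition}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Theorem \ref{thm:U1} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Suppose that \eqref{Am} fails. Then there are $\xi_l$ such that $\beta_l:=-\im m(\xi_l)$ satisfies
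\[
\beta_l/(1+\re m(\xi_l))\to+\infty .
\]
In particular, $|\xi_l|\to\infty$. We may assume $\varphi(0)=0$.

\step{Step 1: A subsolution.} Since $\varphi$ is not linear, there are $r_1<0<r_2$ with $\varphi(r_1)/r_1\ne\varphi(r_2)/r_2$. So $y_0:=(0,0)$ and $y_i:=(r_i,\varphi(r_i))$, $i=1,2$, are the vertices of a nondegenerate triangle. Let $\vartheta=(\vartheta_0,\vartheta_1,\vartheta_2):\R^2\to\R^3$ be its barycentric coordinates; $\vartheta_1$ and $\vartheta_2$ are linear. The side $[y_1,y_2]$ meets the vertical axis at a point $(0,h)$, where $h\ne0$ and $\vartheta_1,\vartheta_2>0$. Put
\[
w_0(x,t):=\veps h\,t^2e^{Lt}\Phi(x).
\]
Call $w\in w_0+\T$ \emph{admissible} if the three components of $\vartheta(\G w)$ are bounded below by $c\,t\,\Phi(x)$ for some $c>0$. By \eqref{Phi}, $w_0$ is admissible if we take first $L$ large and then $\veps>0$ small.

\step{Step 2: Adding an oscillation.} Let $w$ be admissible and $\theta:=\vartheta(\G w)$. Choose two indices $i\ne k$, and write $y_i-y_k=d\,(1,s)$ with $d\ne0$. For $\chi\in\T$ with $0\le\chi\le1$, set
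\[
A:=\tfrac12\chi\theta_i\theta_k\in\T,\qquad\phi_l:=\xi_l\cdot x+s\beta_lt,\qquad\zeta_l:=\frac d{\beta_l}A\sin\phi_l .
\]
Let $e_0,e_1,e_2$ be the standard basis of $\R^3$. By Lemma \ref{lem:wave},
\[
\vartheta\big(\G(w+\zeta_l)\big)=\theta+A\cos\phi_l\,(e_i-e_k)+o(1)\,t\,\Phi(x)
\]
as $l\to\infty$, uniformly in $(x,t)$. Since $A\le\frac12\min\{\theta_i,\theta_k\}$, the function $w+\zeta_l$ is admissible for large $l$.

\step{Step 3: Iteration.} Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\R^N;\Phi_0\dd x)$, and fix $\eta>0$. We apply Step 2 repeatedly, running cyclically through the three pairs of indices, with cut-offs $\chi_n\to1$ pointwise in $\R^N\times(0,T]$. This gives admissible functions $w_n$ and amplitudes $A_n$. Put $\theta^n:=\vartheta(\G w_n)$ and $f_n:=\theta^{n+1}-\theta^n$. By the Riemann--Lebesgue lemma, which is uniform on compact subsets of $L^1$, we can choose $l$ at each stage so that, for all $t\in[0,T]$,
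\begin{gather*}
|w_{n+1}-w_n|\le2^{-n}\eta,\qquad\Big|\int f_n\dd x\Big|\le2^{-n},\\
\max_{k\le n}|\langle\theta^k,f_n\rangle|\le2^{-n},\qquad\|f_n\|^2\ge\|A_n\|^2-2^{-n}.
\end{gather*}
The functions $I_n(t):=\|\theta^n(t)\|^2-2^{2-n}$ are continuous and bounded above by $\int\Phi_0$. The third bound gives
\begin{equation}\label{cauchy}
\|\theta^{n'}(t)-\theta^n(t)\|^2\le I_{n'}(t)-I_n(t)\qquad\text{for}\quad n'\ge n .
\end{equation}
So $I_n$ is nondecreasing in $n$, and $\theta^n(t)$ converges to some $\theta(t)$ for every $t$. The fourth bound gives $A_n(t)\to0$. Hence $\theta_i\theta_k=0$ a.e.\ for all $i\ne k$ and $t>0$, while $\theta^n(0)=e_0$. Thus $\theta$ takes its values in $\{e_0,e_1,e_2\}$, and $I_n(t)\uparrow\int\Phi_0$. By Dini's theorem and \eqref{cauchy}, the convergence is uniform in $t$.

It follows that $\G w_n$ converges boundedly and in $C([0,T];L^1_\loc)$ to a field $(u,v)$ with values in $\{y_0,y_1,y_2\}$. So $v=\varphi(u)$, $u(\cdot,0)=0$, and $\dell_tu=\Op[\varphi(u)]$. The second bound and Fatou's lemma show that $\int(\theta_1+\theta_2)\dd x$ is bounded in $t$, so $u\in L^1(Q_T)$. Finally, $\int_0^t\varphi(u)\dd\tau=\lim w_n$ is within $2\eta$ of $w_0$. As $\eta$ is arbitrary and $\veps$ ranges over an interval, there are infinitely many such solutions.
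\end{proof}

\subsection{Unbounded solutions}

\begin{proof}[Proof of Theorem \ref{thm:unb}]
Let first $\gamma>1$, and write $\|F\|_*:=\sup_{t\in[0,T]}\big(\|F(\cdot,t)\|_{L^1}+\|F(\cdot,t)\|_{L^\gamma}\big)$. A \emph{cell} is a compact convex polytope $O\subset\R^N\times(0,\infty)$ with nonempty interior and no facet in a hyperplane $\{t=\text{const}\}$. Its time slices $O_t$ depend continuously on $t$ in measure, and $\one_O$ is a $\|\cdot\|_*$-limit of functions in $\T$.

\step{Step 1: Splitting a cell.} Let $y',y''\in\R^2$ lie on the same coordinate axis, with $sy'+(1-s)y''=0$ and $0<s<1$. Let $O$ be a cell and $\eta>0$. We claim that $O$ can be divided into two finite unions of cells $O',O''$ such that, for some $\zeta\in\T$,
\[
\|\zeta\|_{L^\infty}+\|\G\zeta-y'\one_{O'}-y''\one_{O''}\|_*+\sup_t\big||O'_t|-s|O_t|\big|\le\eta .
\]

Let $\mathbf e\in\{(1,0),(0,1)\}$ span the axis. Let $h$ be the $2\pi$-periodic function with $h\mathbf e=y'$ on $[0,2\pi s)$ and $h\mathbf e=y''$ on $[2\pi s,2\pi)$. Put $\phi:=\xi\cdot x+\tau t$, and divide $O$ according to the value of $h(\phi)$. The third term tends to zero as $|\xi|\to\infty$, uniformly in $\tau$. Since $h$ has mean zero, we can approximate $\one_Oh(\phi)$ in $\|\cdot\|_*$, uniformly for $|\xi|\ge1$ and $\tau\in\R$, by a real function $A\sum_{0<|k|\le k_0}h_ke^{ik\phi}$ with $A\in\T$. Now take
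\[
\zeta:=A\sum_k\frac{h_ke^{ik\phi}}{ik\tau}\quad\text{if }\mathbf e=(0,1),\qquad\zeta:=-A\sum_k\frac{h_ke^{ik\phi}}{m(k\xi)}\quad\text{if }\mathbf e=(1,0).
\]
In the first case, fix a large $\xi$ and let $\tau\to\infty$. In the second, take $\tau=0$ and let $\min_{1\le k\le k_0}|m(k\xi)|\to\infty$. In both cases the claim follows from Lemma \ref{lem:wave}.

It remains to see that the second choice is possible. If $\sigma=0$ and $\mu$ is finite, then $m(\xi)=-ib'\cdot\xi+O(1)$ with $b'\ne0$, and we take large multiples of $b'$. Otherwise $p_1$ has no atoms \cite[Theorem 27.4]{Sato}. By Wiener's theorem, the mean of $|e^{-m}|^2$ over $\{|\xi|\le R\}$ then tends to zero as $R\to\infty$. So does the mean of $\sum_{k=1}^{k_0}e^{-2\re m(k\xi)}$, and the infimum of this sum is therefore zero.

\step{Step 2: A staircase.} For $y=(u,v)\in\R^2$ put
\[
d(y):=|v-\varphi(u)|,\qquad[y]:=|u|+|u|^\gamma+|v|.
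\]
To \emph{split} an atom of a measure on $\R^2$ is to replace it by two atoms on a horizontal or vertical line, keeping mass and barycenter. We claim that, for all $y$ and $\eta>0$, finitely many splittings turn $\delta_y$ into a measure $\varpi$ with
\begin{equation}\label{stair}
\int d(y')\dd\varpi(y')\le\eta,\qquad\int[y'-y]\dd\varpi(y')\le C_\gamma\,d(y).
\end{equation}

Since $\gamma>1$, we can fix $L\ge2$ so large that
\[
q:=\frac{L+1}{L+2}\cdot\frac{L^\gamma+2^\gamma}{L^\gamma+1}<1 .
\]
Let $z(\ell):=(-\ell,(L\ell)^\gamma)$. Split $z(\ell)$ horizontally into $(L\ell,(L\ell)^\gamma)$ and $(-2\ell,(L\ell)^\gamma)$. Split the latter point vertically into $(-2\ell,-(2\ell)^\gamma)$ and $z(2\ell)$. After this round, a fraction $q2^{-\gamma}$ of the mass sits at $z(2\ell)$, and the rest is on the graph of $\varphi$.

As $\varphi$ is odd, we may assume $v>\varphi(u)$. Let $\ell:=1+|u|+|v|^{1/\gamma}$. Split $y$ into $(u,\varphi(u))$ and $(u,(L\ell)^\gamma)$. The second point receives mass at most $d(y)\ell^{-\gamma}$. Split it into $(L\ell,(L\ell)^\gamma)$ and $z(\ell)$, and then repeat the round above. The atoms made in round $k$ have total mass at most $d(y)\ell^{-\gamma}(q2^{-\gamma})^{k-1}$, and they satisfy $d(y')+[y'-y]\le C(2^k\ell)^\gamma$. Since $q<1$, stopping after sufficiently many rounds gives \eqref{stair}.

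\step{Step 3: Iteration.} Let $w\in\T$ and $\eta>0$. We claim that there is $\zeta\in\T$ with $\|\zeta\|_{L^\infty}\le\eta$ and
\begin{equation}\label{iter}
\sup_t\int d\big(\G(w+\zeta)\big)\dd x\le\eta,\qquad\sup_t\int[\G\zeta]\dd x\le C_\gamma\sup_t\int d(\G w)\dd x+\eta .
\end{equation}
The field $\G w$ is continuous and bounded by $Ct\Phi$. So it can be approximated in $\|\cdot\|_*$ by a field $F$ that is constant on each of finitely many cubes of a fine tilted grid, and zero elsewhere. On each cube we carry out the splittings of Step 2, one after another, by means of Step 1. This gives a piecewise constant field $F'$ and $\zeta\in\T$ such that $\|\zeta\|_{L^\infty}+\|\G\zeta-(F'-F)\|_*$ is as small as we wish and, for all $t$,
\[
\int d(F')\dd x\le\frac\eta2,\qquad\int[F'-F]\dd x\le C_\gamma\int d(F)\dd x+\frac\eta2 .
\]
In particular, $\int[F']\dd x$ stays bounded as $F$ approaches $\G w$. By H\"older's inequality, $\int d(\cdot)\dd x$ and $\int[\,\cdot\,]\dd x$ are uniformly continuous in the $L^1\cap L^\gamma$ norm on sets where $\int[\,\cdot\,]\dd x$ is bounded. This proves \eqref{iter}.

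Start from any $w_0\in\T$, and apply \eqref{iter} with $2^{-n}\eta$ at the $n$-th stage. Then $\Op w_n\to u$ in $C([0,T];L^1\cap L^\gamma)$ and $\dell_tw_n\to v$ in $C([0,T];L^1)$, with $v=\varphi(u)$ and $u(\cdot,0)=0$. So $u$ solves \eqref{E}--\eqref{IC} with zero data, and $\int_0^t\varphi(u)\dd\tau$ is within $2\eta$ of $w_0$. Since $w_0$ and $\eta$ are arbitrary, there are infinitely many solutions.

If $\gamma<1$, the graph of $\varphi$ is $u=|v|^{1/\gamma-1}v$. The claim of Step 1 is symmetric in the two coordinates of $\R^2$. So the same proof applies with the coordinates exchanged and $1/\gamma$ in place of $\gamma$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AF} E.~Acerbi and N.~Fusco. Semicontinuity problems in the calculus of variations. \emph{Arch. Rational Mech. Anal.} 86 (1984), 125--145.

\bibitem{AA} N.~Alibaud and B.~Andreianov. Non-uniqueness of weak solutions for the fractal Burgers equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 997--1016.

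\bibitem{AB} B.~Andreianov and M.~Brassart. Uniqueness of entropy solutions to fractional conservation laws with ``fully infinite'' speed of propagation. \emph{J. Differential Equations} 268 (2020), 3903--3935.

\bibitem{BSR} V.~Barbu, J.~L.~da Silva, and M.~R\"ockner. Nonlocal, nonlinear Fokker--Planck equations and nonlinear martingale problems. Preprint, 2023.

\bibitem{BCP} P.~B\'enilan, M.~G.~Crandall, and M.~Pierre. Solutions of the porous medium equation in $\R^N$ under optimal conditions on initial values. \emph{Indiana Univ. Math. J.} 33 (1984), 51--87.

\bibitem{BHSW} D.~Bianchi, B.~Hua, A.~G.~Setti, and R.~K.~Wojciechowski. Nonlinear parabolic characterizations of stochastic completeness at infinity on weighted graphs. arXiv:2608.11931.

\bibitem{Bony} J.-M.~Bony. Principe du maximum dans les espaces de Sobolev. \emph{C. R. Acad. Sci. Paris S\'er. A} 265 (1967), 333--336.

\bibitem{BPQ} M.-E.-M.~Boudaoud, A.~de Pablo, and F.~Quir\'os. Fractional very fast diffusion equations in Lebesgue spaces: uniqueness and smoothing effects. arXiv:2609.12703.

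\bibitem{BC} H.~Brezis and M.~G.~Crandall. Uniqueness of solutions of the initial-value problem for $u_t-\Delta\varphi(u)=0$. \emph{J. Math. Pures Appl.} 58 (1979), 153--163.

\bibitem{CT} M.~Colombo and R.~Tione. Non-classical solutions of the $p$-Laplace equation. arXiv:2201.07484.

\bibitem{DS} C.~De Lellis and L.~Sz\'ekelyhidi Jr. The Euler equations as a differential inclusion. \emph{Ann. of Math.} 170 (2009), 1417--1436.

\bibitem{DR} G.~De Philippis and F.~Rindler. On the structure of $\mathcal A$-free measures and applications. \emph{Ann. of Math.} 184 (2016), 1017--1039.

\bibitem{DEJ} F.~del Teso, J.~Endal, and E.~R.~Jakobsen. On distributional solutions of local and nonlocal problems of porous medium type. \emph{C. R. Math. Acad. Sci. Paris} 355 (2017), 1154--1160. arXiv:1706.05306.

\bibitem{DEJa} F.~del Teso, J.~Endal, and E.~R.~Jakobsen. Uniqueness and properties of distributional solutions of nonlocal equations of porous medium type. \emph{Adv. Math.} 305 (2017), 78--143.

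\bibitem{Far} D.~Faraco. Milton's conjecture on the regularity of solutions to isotropic equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 889--909.

\bibitem{GMP} G.~Grillo, M.~Muratori, and F.~Punzo. Uniqueness of very weak solutions for a fractional filtration equation. \emph{Adv. Math.} 365 (2020), 107041. arXiv:1905.07717.

\bibitem{Sato} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
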